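# Double β Decay Constraint on Neutrino Mixing with an Arbitrary Number of Sterile Neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

The three-flavor lower bound on the effective Majorana mass is extended to any number of sterile neutrinos with arbitrary masses and phases. Only their total electron mixing $\eta$ is held fixed. With the standard one-pole matrix elements, cancelling a light-neutrino contribution $\mu$ in isotopes with momenta $p_1,\dots,p_L$ requires $\eta\ge2\mu\sum_l1/p_l$, and a unique sector attains this bound. Finite experimental limits, seesaw spectra and heavy spectra are also treated. Independently of nuclear models, the momentum-dependent effective mass cannot stay below $\mu e^{-P\eta/\mu}$ throughout a momentum window, where $P$ is fixed by the window. Explicit sectors come within a factor of four of this bound, so its exponent is optimal.

---

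In this paper I determine how much of the double β decay constraint on neutrino mixing survives when the number of neutrinos is left open. Minakata [1], in part with Yasuda, derived the constraint for three Majorana neutrinos without sterile states. Let $V$ be the three-flavor mixing matrix and $a_i=|V_{ei}|^2m_i$. In its general form [2], the constraint says that the effective mass is at least

$$\mu_0=\max\Big(0,\;2\max_i a_i-\sum_i a_i\Big).\tag{1}$$

For almost degenerate neutrinos of mass $m$, this restricts the mixing through $r\equiv|\langle m\rangle|/m\ge r_0$, where $r_0=\max(0,\,2\max_i|V_{ei}|^2-1)$. With JUNO and KamLAND-Zen data it now gives $m\lesssim0.39$ eV [3]. Since Eq. (1) is exact for three neutrinos, a stronger theorem must weaken that hypothesis.

Sterile states are known to weaken the constraint. The polygon version of Eq. (1) has been worked out for one and two light sterile neutrinos [4]. In a seesaw model the amplitude nearly cancels if all states are light [5]. Pascoli, Mitra and Wong [6] and Asaka, Ishida and Tanaka [7] arranged a cancellation in one isotope and proposed a second isotope to expose it. To my knowledge, no earlier work finds the optimal cancellation over all sterile sectors for several isotopes at once. That is the problem treated here.

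I distinguish three types of sterile sector, each with any finite number of states of masses $M_I$:

- **A:** arbitrary masses.
- **S:** a type-I seesaw with all $M_I\le\Lambda$.
- **H:** heavy states, with all $M_I\ge\Lambda$.

I discuss (1) oscillation experiments, and then double β decay experiments with (2) unrestricted masses, (3) restricted masses, and (4) arbitrary nuclei. I assume tree-level exchange with left-handed currents. Cosmology and direct searches are not used.

Let $U$ be the full mixing matrix, and define

$$x_I=U_{eI}^2,\qquad \eta=\sum_I|x_I|<1,\qquad \mu=\sum_{i=1}^3U_{ei}^2m_i .$$

The phase of the electron field is chosen so that $\mu\ge0$. With $V_{ei}=U_{ei}/\sqrt{1-\eta}$, the minimum of $\mu$ over the Majorana phases is $(1-\eta)\mu_0$. **Every upper bound on $\mu$ below therefore constrains the light masses and mixing angles through Eq. (1).**

At Euclidean momentum $Q$, the lepton-number-violating propagator is $F(Q)/Q^2$, with

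$$F(Q)=\mu+\sum_I x_I\,\frac{M_IQ^2}{Q^2+M_I^2}.\tag{2}$$

Dropping the light masses from the denominators changes $F$ by at most $\max_i m_i^3/Q^2$, and I take Eq. (2) as the definition. Isotope $l$ measures

$$\langle m\rangle_l=\mu+\sum_Ix_IM_If_l(M_I)=\int w_l(dQ)\,F(Q).\tag{3}$$

Here $f_l$ is the mass-dependent matrix element with $f_l(0)=1$, and $w_l$ is a real, possibly signed, weight of total one. The second form needs no closure approximation. For an intermediate state with energy denominator $E>0$, and $\omega^2=\mathbf q^2+M^2$, it follows from

$$\frac1{\omega(\omega+E)}=\frac2\pi\int_0^\infty\frac{E\,dq_0}{(q_0^2+E^2)(q_0^2+\mathbf q^2+M^2)}.$$

The standard one-pole form [8] is $f_l(M)=p_l^2/(p_l^2+M^2)$, for which $\langle m\rangle_l=F(p_l)$. Results 1–3 use this form, with distinct $p_l$. The Lemma and Result 4 do not need it. The experimental limits are written $|\langle m\rangle_l|\le B_l$.

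## (1) Oscillation experiments

Oscillation data fix $V$ and the light mass splittings, but they leave the $x_I$ free at the small values of $\eta$ that matter here. Given $V$ and any $x_I$, the three rows

$$\big(\sqrt{1-\eta}\,V_{ei},\ \sqrt{x_I}\big),\qquad(V_{\mu i},\,0),\qquad(V_{\tau i},\,0)$$

are orthonormal, so they extend to a unitary matrix. Vacuum oscillation amplitudes between active flavors change by at most $2\eta$. It is thus enough to construct the numbers $M_I$ and $x_I$.

A type-I seesaw also requires the active block of $U\,\mathrm{diag}(m_i,M_I)\,U^T$ to vanish. Its $ee$ element gives the familiar sum rule [5]

$$F(\infty)=\mu+\sum_Ix_IM_I=0.\tag{4}$$

The other five elements place no further condition on the electron row, as the following construction shows.

1. In one column with $x_I\ne0$, choose the muon and tau entries to cancel the $e\mu$ and $e\tau$ elements.
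2. Add two states without electron mixing. By Takagi factorization, their entries can cancel the remaining symmetric $2\times2$ block.
3. Apply Gram–Schmidt, starting from the electron row. This preserves that row and the vanishing of the block. It changes the other rows only at second order in the sterile mixings.

## (2) Double β decay experiments with unrestricted sterile masses

I start from a standard duality of moment problems [10]. Put $g_l(M)=Mf_l(M)$, and assume that it is real, continuous, and tends to zero as $M\to0$ and $M\to\infty$. For real $c_l$, write $R_c=\sum_lc_lg_l$ and $\|R_c\|=\sup_M|R_c(M)|$.

**Lemma.** A type A sector with total mixing at most $\eta$ can satisfy all the limits if and only if

$$\mu\sum_lc_l\le\eta\,\|R_c\|+\sum_l|c_l|B_l\qquad\text{for all real }c.\tag{5}$$

*Proof.* Necessity follows from the identity

$$\sum_lc_l\langle m\rangle_l=\mu\sum_lc_l+\sum_Ix_IR_c(M_I).\tag{6}$$

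For sufficiency, take the convex hull of the vectors $\pm\eta\,(g_1(M),\dots,g_L(M))$ and the origin, and add the box $\prod_l[-B_l,B_l]$. This set is compact and convex, and its support function is the right side of Eq. (5). Hence Eq. (5) says that it contains $(\mu,\dots,\mu)$. A point of the hull is a finite convex combination, which supplies the masses and real $x_I$. ∎

The task is to find the best $c$. For the one-pole form, define

$$\varphi(M)=2\sum_l\arctan\frac M{p_l},\qquad c_l=\frac2{p_l}\prod_{l'\ne l}\frac{p_{l'}+p_l}{p_{l'}-p_l}.$$

**Result 1.** Every sterile sector obeys

$$\boxed{\;2\mu\sum_{l=1}^L\frac1{p_l}\;\le\;\eta+\sum_{l=1}^L|c_l|B_l\;}\tag{7}$$

If $\mu>0$ and $\mu\ge\sum_lp_l|c_l|B_l$, equality is attained by $L$ states with

$$\varphi(M_j)=\big(j-\tfrac12\big)\pi,\qquad x_j=\frac{2(-1)^j}{\varphi'(M_j)}\left[\frac\mu{M_j^2}-\sum_l\frac{p_l|c_l|B_l}{M_j^2+p_l^2}\right].\tag{8}$$

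This sector is unique, apart from splitting a state into degenerate states of equal phase or adding states with $x_I=0$. Its CP parities alternate.

*Proof.* Take $R=\sin\varphi$, the extremal function of the Bernstein inequality for rational functions [11]. Since

$$e^{i\varphi}=\prod_l\frac{p_l+iM}{p_l-iM},$$

$R$ is odd and rational, vanishes at infinity, and has only simple poles at $\pm ip_l$. It is therefore a combination of the functions $g_l=Mp_l^2/(M^2+p_l^2)$. Comparing residues gives the stated $c_l$. Moreover $\|R\|=1$ and $\sum_lc_l=R'(0)=2\sum_l1/p_l$. Eq. (5) now gives Eq. (7).

By Eq. (6), equality holds exactly when two conditions are met:

- $F(p_l)=b_l$ for each $l$, where $b_l=B_l\,\mathrm{sign}\,c_l$.
- $x_IR(M_I)=-|x_I|$ for each state.

The second condition places all masses at the $M_j$, where $R(M_j)=(-1)^{j-1}$. The Cauchy-type matrix $g_l(M_j)$ is invertible, so the first condition then determines the $x_j$ uniquely.

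To compute them, use

$$\ell_j(M)=\frac{2(-1)^{j-1}M\cos\varphi(M)}{\varphi'(M_j)\,(M_j^2-M^2)},\qquad \ell_j(M_i)=\delta_{ij}.$$

At $M=ip_l$, the residue of $\cos\varphi$ is $-i$ times that of $\sin\varphi$. Hence $\ell_j=\sum_l\ell_{jl}g_l$, with

$$\ell_{jl}=\frac{2(-1)^{j-1}c_lp_l}{\varphi'(M_j)(M_j^2+p_l^2)},\qquad\sum_l\ell_{jl}=\ell_j'(0)=\frac{2(-1)^{j-1}}{\varphi'(M_j)M_j^2}.$$

It follows that $x_j=\sum_ix_i\ell_j(M_i)=\sum_l\ell_{jl}(b_l-\mu)$, which is Eq. (8). The hypothesis on $\mu$ makes the bracket in Eq. (8) positive, so $x_j$ has the required sign. ∎

For $L=1$ the result reads $\mu\le B+\eta p/2$. This case can be obtained by optimizing the single-state formula of Ref. [7], and at $\eta=0$ it is the three-flavor constraint. The new feature is that the mixing needed for complete cancellation is additive over isotopes. It does not diverge when two of the $p_l$ approach each other.

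For example, the shell-model fits of Ref. [9] give $p=160.5$ MeV for $^{76}$Ge and $175$ MeV for $^{136}$Xe. Take $\mu=0.02$ eV, near the lower edge for inverted ordering. Cancellation in xenon needs $\eta=2.3\times10^{-10}$. Cancellation in both isotopes needs $\eta=4.8\times10^{-10}$, with states at 69 MeV and 405 MeV.

For these two isotopes the hypothesis of the equality case is $\mu\gtrsim46(B_1+B_2)$, which present limits do not meet. The next result removes it.

**Result 2.** Let $L=2$ and $p_1<p_2\le5p_1$, and let $M_1<M_2$ be the masses in Eq. (8). Define

$$c_1(y)=\frac{(p_2^2-y^2)(y^2+p_1^2)^2}{2y^3p_1^2\,(p_2^2-p_1^2)},$$

and define $c_2(y)$ by exchanging the indices. For arbitrary $B_1$ and $B_2$, the least possible mixing is

$$\eta_{\min}=\max\Big\{0,\ \max_{M_1\le y\le M_2}\big[\mu|c_1(y)+c_2(y)|-|c_1(y)|B_1-|c_2(y)|B_2\big]\Big\}.\tag{9}$$

*Proof.* The vector $c(y)$ is the unique solution of $R_c(y)=1$ and $R_c'(y)=0$. Put

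$$a=\frac{(y^2-p_1^2)(y^2-p_2^2)}{2y^3},\qquad b=\frac{p_1^2p_2^2}{y^2}.$$

Then

$$1-R_{c(y)}(M)=\frac{(M-y)^2(M^2+aM+b)}{(M^2+p_1^2)(M^2+p_2^2)}.$$

To check this, note that the even part of the numerator equals the denominator. One minus the right side is therefore a combination of $g_1$ and $g_2$, and it satisfies both conditions at $y$.

Since $R_c$ is odd, $\|R_{c(y)}\|=1$ whenever $a^2\le4b$. This condition reads

$$\big|(y^2-p_1p_2)^2-(p_2-p_1)^2y^2\big|\le4p_1p_2\,y^2 .$$

Its lower half holds because $p_2\le5p_1$. Its upper half is $|y^2-p_1p_2|\le(p_1+p_2)y$, which is exactly $M_1\le y\le M_2$.

By uniqueness, $R_{c(y)}=\sin\varphi$ at $y=M_1$ and $R_{c(y)}=-\sin\varphi$ at $y=M_2$. The continuous nonzero vectors $\pm c(y)$ thus cover every direction in the plane. The Lemma gives Eq. (9). ∎

The one-pole form is accurate to about 20–25% in the transition region [8], and it omits the ultrasoft and short-range effects of Ref. [9]. The Lemma extends Eq. (7) beyond it in two ways.

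- Suppose the isotopes share a shape, so that $\langle m\rangle_l=\int w(dt)\,F(tp_l)$. Then $R_c(M)=\int w(dt)\,t\sin\varphi(M/t)$, and Eq. (7) holds with $\eta$ replaced by $\eta\int t\,|w|(dt)$.
- For arbitrary $f_l$, Eq. (7) holds with $B_l$ replaced by $B_l+\eta\sup_MM\,|f_l(M)-p_l^2/(p_l^2+M^2)|$.

Sharpness is claimed only for the one-pole form.

## (3) Double β decay experiments with restricted sterile masses

Restricting the masses raises the mixing needed. In this part, $c_l=2p_l^{-2}\,\mathrm{Res}_{M=ip_l}R$, where $R$ is the function specified in the proof for each type.

**Result 3.** A type S sector obeys

$$\mu\left[\frac1\Lambda+2\sum_l\sqrt{\frac1{p_l^2}+\frac1{\Lambda^2}}\,\right]\le\eta+\sum_l|c_l|B_l .\tag{10}$$

When all $B_l=0$, equality is attained with $L+1$ states that mix with $\nu_e$.

A type H sector obeys

$$\frac\mu{4\Lambda}\prod_l\frac{4\Lambda^2}{p_l^2}\le\eta+\sum_l|c_l|B_l .\tag{11}$$

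When all $B_l=0$, there is an $L$-state sector whose mixing is at most the left side times $\prod_l(1+p_l^2/\Lambda^2)$.

*Proof.* Both constructions use the same interpolant. For masses $M_1<\dots<M_n$ with $n\ge L$, the function

$$F(Q)=\mu\,\frac{\prod_l(1-Q^2/p_l^2)}{\prod_j(1+Q^2/M_j^2)}\tag{12}$$

vanishes at every $p_l$. It has the form of Eq. (2), with

$$x_jM_j=-\mu\,\frac{\prod_l(1+M_j^2/p_l^2)}{\prod_{i\ne j}(1-M_j^2/M_i^2)}.$$

In particular, $x_j$ has the sign $(-1)^j$.

*Type S.* Put $M=\Lambda\sin\theta$ and $\alpha_l=\sqrt{1+\Lambda^2/p_l^2}$. Take $R=\sin\psi$, where $\psi=\theta+2\sum_l\arctan(\alpha_l\tan\theta)$. Equivalently,

$$R=\frac{\mathrm{Im}\big[e^{i\theta}\prod_l(\cos\theta+i\alpha_l\sin\theta)^2\big]}{\prod_l(1+M^2/p_l^2)}.$$

The numerator is odd in $\sin\theta$ and even in $\cos\theta$, so it is an odd polynomial in $M$ of degree at most $2L+1$. Thus $R=c_0M+\sum_lc_lg_l$. By Eq. (4), the term $c_0M$ contributes nothing to the left side of Eq. (6), and

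$$\sum_lc_lF(p_l)=\mu R'(0)+\sum_Ix_IR(M_I).\tag{13}$$

Here $|R|\le1$ on $[0,\Lambda]$, and $R'(0)$ is the bracket in Eq. (10). This proves the inequality.

The phase $\psi$ increases from $0$ to $(L+\tfrac12)\pi$. Use Eq. (12) with the $L+1$ masses at which $\psi=(j-\tfrac12)\pi$. Then $F(\infty)=0$ and $x_jR(M_j)=-|x_j|$, so Eq. (13) gives equality.

*Type H.* With the Chebyshev polynomial $T_{2L-1}$, take

$$R(M)=\frac{T_{2L-1}(\Lambda/M)}{\prod_l(1+p_l^2/M^2)}.$$

This function is odd and rational, vanishes at zero and infinity, and has only simple poles at $\pm ip_l$. Hence Eq. (13) holds again. We have $|R|\le1$ for $M\ge\Lambda$. The leading coefficient $2^{2L-2}$ of $T_{2L-1}$ shows that $\mu R'(0)$ is the left side of Eq. (11).

Now use Eq. (12) with $M_j=\Lambda/\cos[(j-1)\pi/(2L-1)]$ for $j=1,\dots,L$. At these masses $R$ has the sign $(-1)^{j-1}$, and $|R|\ge\prod_l(1+p_l^2/\Lambda^2)^{-1}$. Eq. (13) gives the stated upper bound. ∎

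The first term of Eq. (10) is the elementary seesaw bound $\eta\ge\mu/\Lambda$. (Ref. [12] discusses such minimal mixings.) The remaining terms give the exact additional mixing required by complete cancellation.

Eq. (11) shows that a heavy sector needs a mixing that grows as $\Lambda^{2L-1}$. For $L\ge2$, its coefficient depends on the subleading terms of the one-pole form.

## (4) Double β decay experiments on arbitrary nuclei

I now drop the one-pole form and ask how small $F$ can be throughout a window

$$W=[\,p,\ p/k\,],\qquad 0\le k<1 .$$

By Eq. (3), $\sup_W|F|$ is the supremum of the effective mass over all nonnegative nuclear weights supported in $W$.

Let $K$ and $E$ be the complete elliptic integrals as functions of the modulus. Write $k'=\sqrt{1-k^2}$ and $\epsilon'=\sqrt{1-\epsilon^2}$, and set $P=pK(k)$. For a wide window, $P\to\pi p/2$.

**Result 4.** Let $\mu>0$ and $0<\epsilon<1$.

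(a) Every sterile sector with $|F|\le\epsilon\mu$ on $W$ satisfies

$$\eta\ge\frac\mu P\big[K(\epsilon')-E(\epsilon')\big]\ge\frac\mu P\ln\frac1\epsilon.\tag{14}$$

Consequently, every sterile sector satisfies

$$\boxed{\;\sup_W|F|\;\ge\;\mu\,e^{-P\eta/\mu}\;}\tag{15}$$

(b) Suppose that $k>0$ and $K(\epsilon')/K(\epsilon)=2nK(k)/K(k')$ for a positive integer $n$. Then there is an $n$-state sector with real $x_j$ such that $|F|\le\epsilon\mu$ on $W$, $|F|\le\mu$ for all real $Q$, and

$$\eta=\frac\mu P\,\epsilon'K(\epsilon')\le\frac\mu P\ln\frac4\epsilon.\tag{16}$$

For this sector, $\sup_W|F|\le4\mu e^{-P\eta/\mu}$.

At fixed $k>0$, the admissible values of $\epsilon$ tend to zero as $n\to\infty$. The constant $P$ in Eq. (15) therefore cannot be lowered.

*Proof of (a).* I use an auxiliary subharmonic function, a method familiar from inequalities for conjugate functions [13]. Replacing each $x_I$ by its real part increases neither $\eta$ nor $|F|$ on $W$. So let the $x_I$ be real, and put $f=F/\mu$.

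*Step 1: a harmonic majorant.* For $\mathrm{Re}\,Q>0$,

$$\mathrm{Im}\frac{MQ^2}{Q^2+M^2}=\frac{M^2}2\,\mathrm{Re}\left[\frac1{Q-iM}-\frac1{Q+iM}\right].$$

Both fractions in the bracket have positive real part. Hence

$$|\mathrm{Im}f(Q)|\le H(Q)\equiv\sum_I\frac{|x_I|}\mu\,\mathrm{Re}\frac{M_I^2Q}{Q^2+M_I^2}.$$

The function $H$ is harmonic and nonnegative. For small real $Q$, it equals $\eta Q/\mu+O(Q^3)$.

*Step 2: the auxiliary function.* In the upper half-plane, let $h(z)=\sqrt{(z^2-1)/(z^2-\epsilon^2)}$, with $h\to1$ at infinity. Define

$$\Phi(z)=\mathrm{Im}\int_1^zh(t)\,dt,$$

and extend it by $\Phi(\bar z)=\Phi(z)$.

On the real axis, $h$ is positive for $|z|>1$ and for $|z|<\epsilon$. It equals $i|h|$ on $(\epsilon,1)$ and $-i|h|$ on $(-1,-\epsilon)$. Therefore $\Phi\le0$ on the real axis, $\Phi(1)=0$, and $\Phi=-J$ on $[-\epsilon,\epsilon]$, where

$$J=\int_\epsilon^1\sqrt{\frac{1-t^2}{t^2-\epsilon^2}}\,dt=K(\epsilon')-E(\epsilon').$$

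The last equality follows from the substitution $t=\mathrm{dn}(u,\epsilon')$.

The function $\Phi$ is continuous, and it is harmonic off the real axis. Its normal derivative jumps across the axis by $2\,\mathrm{Re}\,h\ge0$, which is locally integrable. So $\Phi$ is subharmonic in the plane.

Since $h=1+O(z^{-2})$, the harmonic function $\Phi-\mathrm{Im}\,z$ is bounded in the upper half-plane. Its boundary values are nonpositive, so $\Phi(z)\le|\mathrm{Im}\,z|$ everywhere.

*Step 3: the maximum principle.* Let $\Omega$ be the right half-plane with $W$ removed. The map $Q=p\,\mathrm{sn}(v,k)$ takes the rectangle with sides $K(k)$ and $iK(k')$ onto the first quadrant. (For $k=0$ the rectangle is a half-strip.) By reflection in the real axis,

$$\sigma(Q)=\frac{\mathrm{Re}\,v}{K(k)}$$

is harmonic in $\Omega$ and lies between 0 and 1. It equals 0 on the imaginary axis and 1 on $W$. For small real $Q$, it equals $Q/P+O(Q^3)$.

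Consider

$$u=\Phi(f)-H+J\sigma .$$

This function is subharmonic in $\Omega$, and Steps 1 and 2 give $u\le J\sigma\le J$. Its upper limit is therefore nonpositive on the whole imaginary axis, including the poles of $f$. On $W$ we have $f\in[-\epsilon,\epsilon]$, so there $u=-H\le0$.

A subharmonic function that is bounded above, and has nonpositive upper limit at all but finitely many boundary points, is nonpositive [14]. Here the only exception is infinity. Thus $u\le0$ in $\Omega$.

Let $Q\to0$ along the positive real axis. Since $f=1+O(Q^2)$, we have $\Phi(f)=O(Q^2)$. The terms linear in $Q$ then give $J/P\le\eta/\mu$.

Finally, $J=0$ at $\epsilon=1$, and $dJ/d\epsilon=-E(\epsilon')/\epsilon\le-1/\epsilon$. Hence $J\ge\ln(1/\epsilon)$. Taking $\epsilon=\sup_W|F|/\mu$ gives Eq. (15), which is trivial if this ratio is at least one. ∎

*Proof of (b).* The function used is Zolotarev's [15]. What has to be computed is its total mixing. Put

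$$\lambda=\frac{K(\epsilon')}{K(k)}=\frac{2nK(\epsilon)}{K(k')},\qquad F(Q)=\mu\,\mathrm{dn}(\lambda v,\epsilon'),\qquad Q=p\,\mathrm{sn}(v,k).$$

As a function of $v$, $F$ is even and elliptic, with periods $2K(k)$ and $2iK(k')$. It is therefore rational in $Q^2$. It satisfies $F(0)=\mu$ and $F(\infty)=(-1)^n\mu$.

On $W$ we have $v=K(k)+is$ with $s$ real, so $F=\epsilon\mu\,\mathrm{cd}(\lambda s,\epsilon)$ and $|F|\le\epsilon\mu$. On the rest of the real $Q$ axis, $F$ is $\pm\mu$ times a dn of real argument, so $|F|\le\mu$.

For $v=is$ we have $Q=iM$, with $M=p\,\mathrm{sc}(s,k')$ and $F=\mu\,\mathrm{dc}(\lambda s,\epsilon)$. The poles are simple and lie at

$$s_j=\frac{(2j-1)K(k')}{2n},\qquad j=1,\dots,n.$$

Their residues in $s$ have modulus $\mu/\lambda$. So $F$ has the form of Eq. (2), with real $x_j$ and $M_j=p\,\mathrm{sc}(s_j,k')$.

In Eq. (2), the residue of $F(iM)$ at $M=M_j$ is $x_jM_j^2/2$. Comparing the two residues gives

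$$|x_j|=\frac{2\mu}{\lambda p}\,D(s_j,k'),\qquad D(s,k')\equiv\frac{\mathrm{dn}(s,k')}{\mathrm{sn}^2(s,k')}.$$

To sum these, use the identity

$$\sum_{a=0}^{2n-1}D\Big(s+\frac{aK(k')}n,\ k'\Big)=\lambda^2D(\lambda s,\epsilon).$$

Both sides have period $K(k')/n$ and change sign under $s\to s+2iK(k)$. Their only singularities are the translates of one double pole with principal part $1/s^2$. The difference is thus an entire elliptic function, hence a constant, and the sign change forces it to vanish.

At $s=s_1$, the left side is $2\sum_{j=1}^nD(s_j,k')$, because $D(2K(k')-s,k')=D(s,k')$. The right side is $\lambda^2D(K(\epsilon),\epsilon)=\lambda^2\epsilon'$. Hence $\eta=\mu\lambda\epsilon'/p$, which is the equality in Eq. (16).

The inequality in Eq. (16) follows from $K(\epsilon')<(1+\epsilon^2/4)\ln(4/\epsilon)$ [16] and $\epsilon'\le1-\epsilon^2/2$. ∎

The right side of Eq. (15) increases with $\mu$. For almost degenerate neutrinos with $r_0>0$, the constraint $r\ge r_0$ of Ref. [1] therefore becomes

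$$\sup_W\frac{|F|}m\ \ge\ (1-\eta)\,r_0\,\exp\left[-\frac{P\eta}{(1-\eta)\,r_0\,m}\right].\tag{17}$$

This holds for every sterile sector and reduces to the original at $\eta=0$. For hierarchical light masses, replace $r_0m$ by $\mu_0$.

Part (b) shows how far experiments on further isotopes can go. For any nucleus, the constructed sector gives

$$|\langle m\rangle_l|\le\mu\,\big[\epsilon\,|w_l|(W)+|w_l|(W^c)\big],$$

where $|w_l|$ is the total variation of the weight and $W^c$ is the complement of the window. At fixed $\epsilon$, increasing $n$ sends $k$ to zero. A single sector can therefore suppress the decay in all nuclei whose weight lies mostly above $p$, without being tuned to any matrix element.

The known light-state cancellation [5] has $F=\mu M^2/(Q^2+M^2)$ and needs $\eta\simeq\mu/(p\sqrt\epsilon)$. Result 4 shows that the least mixing grows only as $\ln(1/\epsilon)$. For $\mu=0.02$ eV, $p=20$ MeV, $\epsilon=0.01$ and $k\to0$, Eqs. (14) and (16) place it between about $3.2\times10^{-9}$ and $3.8\times10^{-9}$.

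In conclusion, the double β decay constraint on neutrino mixing extends to arbitrary sterile sectors, with the total electron mixing as the only new parameter. For one-pole matrix elements, Eq. (7) is the exact condition for complete cancellation in any number of isotopes, and Eq. (9) solves the two-isotope problem for arbitrary limits. Without a nuclear model, the three-flavor bound is multiplied by $e^{-P\eta/\mu}$, and this exponent is optimal.

These results are not new experimental limits. I have not determined the exact prefactor in Eq. (15), nor whether the extremal sectors survive cosmological bounds, direct searches and radiative corrections. The results do identify the scale $\eta\sim\mu/P$ down to which such information is needed before a null result can be read as a three-flavor constraint.

## References

[1] H. Minakata, hep-ph/9612259; H. Minakata and O. Yasuda, hep-ph/9609276.

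[2] F. Vissani, JHEP 06 (1999) 022.

[3] J. T. Penedo and S. T. Petcov, arXiv:2603.06787.

[4] C. Giunti and E. M. Zavanin, JHEP 07 (2015) 171; S. Jana, L. Puetter and A. Yu. Smirnov, arXiv:2408.01488; S. Goswami, Hemanth M., D. Pachhar and N. Rajeev, arXiv:2603.17689; R. Yang and J. Liao, arXiv:2610.15060.

[5] M. Blennow, E. Fernandez-Martinez, J. Lopez-Pavon and J. Menéndez, JHEP 07 (2010) 096.

[6] S. Pascoli, M. Mitra and S. Wong, arXiv:1310.6218.

[7] T. Asaka, H. Ishida and K. Tanaka, arXiv:2012.12564; arXiv:2012.13186, in particular Eq. (30).

[8] S. Kovalenko, Z. Lu and I. Schmidt, Phys. Rev. D 80 (2009) 073014; A. Faessler, M. González, S. Kovalenko and F. Šimkovic, arXiv:1408.6077.

[9] W. Dekens et al., arXiv:2402.07993.

[10] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (AMS, 1977).

[11] P. Borwein and T. Erdélyi, Mathematika 43 (1996) 413. For the interval version behind type S, and the earlier work of Videnskii and Rusak, see A. L. Lukashov, St. Petersburg Math. J. 19 (2008) 253.

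[12] M. Drewes, arXiv:1904.11959.

[13] S. K. Pichorides, Studia Math. 44 (1972) 165.

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge, 1995), Sec. 3.6.

[15] N. I. Akhiezer, *Elements of the Theory of Elliptic Functions* (AMS, 1990).

[16] *NIST Digital Library of Mathematical Functions*, Sec. 19.9.
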